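\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=1cm}

\newcommand{\crit}[1]{\mathrm{crit}(#1)}
\newcommand{\cof}[1]{\mathrm{cof}(#1)}
\newcommand{\ran}[1]{\mathrm{ran}(#1)}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\Pw}[2]{\mathcal{P}_{#1}(#2)}
\newcommand{\HH}[1]{\mathrm{H}(#1)}
\newcommand{\res}{{\restriction}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ISP}{\mathrm{ISP}}
\newcommand{\SSP}{\mathrm{SSP}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\VV}{\mathrm{V}}

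\title[Ground model entries and internal large cardinals]{Lists with Ground Model Entries and the Consistency of Internal Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E55, 03E05, 03E35}
\keywords{Subtle cardinals, ineffable cardinals, small embeddings, generalized tree properties}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Holy, L\"ucke and Njegomir that certain forcing iterations with the $\omega_1$-approximation property turn subtle and $\lambda$-ineffable cardinals into their internal counterparts. The proof rests on the observation that subtlety and $\lambda$-ineffability can still be applied to a list in the generic extension, as long as each single entry of the list belongs to the ground model. The rest of the argument takes place in the extension. As an application, we derive Wei\ss's consistency results for generalized tree properties. Here we obtain $\ISP(\kappa,\lambda)$ from a $\lambda$-ineffable cardinal, where the earlier proofs start from a $\lambda^{<\kappa}$-ineffable one.
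\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorics of a large cardinal can survive when the cardinal is collapsed to $\omega_2$. Christoph Wei\ss\ (\cite{WeissThesis}, \cite{Weiss}) expressed this for subtle and for $\lambda$-ineffable cardinals through the tree properties $\SSP(\kappa)$ and $\ISP(\kappa,\lambda)$. Peter Holy, Philipp L\"ucke and Ana Njegomir \cite{HLN} found a gap in his consistency proofs. They closed it by forcing principles that are phrased in terms of elementary embeddings and imply these tree properties, the \emph{internal large cardinals} (see also \cite{HLN2}). Their result concerns the following iterations, which include the Mitchell collapse (see \cite{Mitchell} and \cite[Theorem 5.2]{Weiss}).

\begin{definition}\label{def:suitable}
Let $\kappa$ be regular and uncountable. A forcing iteration with initial segments $\seq{\PPP_\alpha}{\alpha\leq\kappa}$ is \emph{suitable} if every inaccessible $\nu\leq\kappa$ has the following properties.
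\begin{enumerate}
\item[(A)] $\PPP_\nu$ is the direct limit of the earlier stages, is a subset of $\HH{\nu}$, and has the $\nu$-chain condition.
\item[(B)] For every $\PPP_\kappa$-generic $G$ with induced filter $G_\nu$ on $\PPP_\nu$, the pair $(\VV[G_\nu],\VV[G])$ has the $\omega_1$-approximation property.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorems 10.1 and 10.2]{HLN}}]\label{thm:main}
Let $\seq{\PPP_\alpha}{\alpha\leq\kappa}$ be suitable.
\begin{enumerate}
\item If $\kappa$ is subtle, then $\PPP_\kappa$ forces that $\kappa$ is internally AP subtle.
\item If $\kappa$ is $\lambda$-ineffable and $\lambda=\lambda^{<\kappa}$, then $\PPP_\kappa$ forces that $\kappa$ is internally AP $\lambda$-ineffable.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler, self-contained proof of this theorem. The same argument yields the tree properties directly.

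\begin{theorem}\label{thm:trees}
Let $\seq{\PPP_\alpha}{\alpha\leq\kappa}$ be suitable.
\begin{enumerate}
\item If $\kappa$ is subtle, then $\PPP_\kappa$ forces $\SSP(\kappa)$.
\item If $\kappa$ is $\lambda$-ineffable, then $\PPP_\kappa$ forces $\ISP(\kappa,\lambda)$.
\end{enumerate}
\end{theorem}

Ineffability is the same as $\kappa$-ineffability, and $\lambda^{<\kappa}$-ineffability implies $\lambda$-ineffability. Hence this contains all three parts of Wei\ss's theorem, as stated in \cite[Theorem 9.1]{HLN}. The proofs of (ii) that we know of assume $\lambda^{<\kappa}$-ineffability. By a result of Yoshihiro Abe \cite{Abe}, this does not provably follow from $\lambda$-ineffability.

Let us compare our argument with the earlier ones. Wei\ss\ chooses a name for each entry of a list in $\VV[G]$, and the gap is that the sequence of these names need not lie in $\VV$ (see \cite[Section 9]{HLN}). The proof in \cite{HLN} builds a substitute in $\VV$ out of names, conditions, tail conditions and auxiliary lists. It relies on small embedding characterizations, on a lemma that adds parameters to the range of an embedding, and on lemmas that make the critical point indescribable and the domain closed under small subsets \cite[Lemmas 3.3, 5.2, 5.4, 5.8 and 5.10]{HLN}. Hannes Jakob \cite[Section 4]{Jakob} adapted that proof to force $\ISP(\kappa,\lambda)$ with more general partial orders. He also uses $\lambda=\lambda^{<\kappa}$ to get submodels in $\VV$ that are closed under small subsets, and then shows that this closure survives the forcing.

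We make two changes. First, the sequence of names does not have to lie in $\VV$: it is enough that each of its entries does. This takes one density argument for each of the two large cardinal notions, and these are the only places where we handle individual conditions. Second, we are then free to modify lists inside $\VV[G]$. Whenever an index has a countable subset that would spoil the argument, we put that subset on the list in place of the original entry. This makes the closure lemma in $\VV$ and its transfer to $\VV[G]$ unnecessary, and it removes the cardinal arithmetic from Theorem \ref{thm:trees}.

Several ingredients are borrowed. The coding of names by subsets of the index is from \cite{Weiss}. Choosing one condition for each index, and amalgamating two such conditions in the subtle case, is the essential point of the repair in \cite{HLN}. Excluding singular cardinals by listing cofinal subsets is classical (see \cite{Baumgartner} and \cite[Proposition 3.6]{Weiss}). Small counterexamples to closure are placed on lists in the ground model in \cite[Proposition 3.7]{Weiss}, \cite[Lemma 5.10]{HLN} and \cite[Section 4]{Jakob}.

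The paper is arranged as follows. Section \ref{sec:internal} recalls the definitions and the standard way of lifting an embedding. Section \ref{sec:entries} contains the two density arguments. We prove Theorem \ref{thm:main} in Section \ref{sec:consistency} and Theorem \ref{thm:trees} in Section \ref{sec:trees}, and end with a question in Section \ref{sec:questions}.

\section{Internal Large Cardinals}\label{sec:internal}

This section fixes terminology and collects the basic facts about forcing that we use. An \emph{$A$-list} is a sequence $\vec d=\seq{d_a}{a\in A}$ with $d_a\subseteq a$ for all $a\in A$. Let $\kappa$ be regular and uncountable. It is \emph{subtle} if every $\kappa$-list $\vec d$ and every club $C\subseteq\kappa$ admit $\mu<\nu$ in $C$ with $d_\mu=d_\nu\cap\mu$. For a cardinal $\lambda\geq\kappa$, it is \emph{$\lambda$-ineffable} if every $\Pw{\kappa}{\lambda}$-list $\vec d$ has an \emph{ineffable branch}, that is, a set $D\subseteq\lambda$ with $d_a=D\cap a$ for stationarily many $a\in\Pw{\kappa}{\lambda}$. Both properties imply that $\kappa$ is inaccessible: if $\seq{r_\alpha}{\alpha<\kappa}$ were distinct subsets of some $\rho<\kappa$, then $d_\alpha=r_\alpha\cap\alpha$ and $d_a=r_{\sup(a\cap\kappa)}\cap a$ would define counterexamples.

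A pair $(N,W)$ of transitive classes with $N\subseteq W$ has the \emph{$\omega_1$-approximation property} if $N$ contains every $b\in W$ that is a subset of an element of $N$ and satisfies $b\cap y\in N$ for all $y\in N$ that are countable in $N$. A \emph{small embedding for $\kappa$} is an elementary map $\map{j}{M}{\HH{\theta}}$, with $M\in\HH{\theta}$ transitive, that has a critical point and sends it to $\kappa$. We call $(j,N)$ an \emph{AP pair for $\kappa$} if, in addition, $N\subseteq\HH{\theta}$ is a transitive model of $\ZFC^-$ with $M\in N$, and $(N,\HH{\theta})$ has the $\omega_1$-approximation property.

\begin{definition}[{\cite[Definitions 8.1 and 8.5]{HLN}}]
A cardinal $\kappa$ is \emph{internally AP subtle} if the following holds for all sufficiently large regular $\theta$. Given $x\in\HH{\theta}$, a club $C\subseteq\kappa$ and a $\kappa$-list $\vec d$, there is an AP pair $(\map{j}{M}{\HH{\theta}},N)$ for $\kappa$ with $x,C,\vec d\in\ran{j}$ such that $\nu=\crit{j}$ satisfies:
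\begin{enumerate}
\item[(S1)] $\Pw{\omega_1}{\nu}^N\subseteq M$.
\item[(S2)] If $d_\nu\in N$, then $d_\mu=d_\nu\cap\mu$ for some $\mu\in C\cap\nu$.
\end{enumerate}
It is \emph{internally AP $\lambda$-ineffable} if the following holds for all sufficiently large regular $\theta$. Given $x\in\HH{\theta}$ and a $\Pw{\kappa}{\lambda}$-list $\vec d$, there are an AP pair $(\map{j}{M}{\HH{\theta}},N)$ for $\kappa$ with $x,\vec d\in\ran{j}$, and $\delta\in M\cap\kappa$ with $j(\delta)=\lambda$, such that:
\begin{enumerate}
\item[(I1)] $\Pw{\omega_1}{\delta}^N\subseteq M$.
\item[(I2)] If $j^{-1}[d_{j[\delta]}]\in N$, then $j^{-1}[d_{j[\delta]}]\in M$.
\end{enumerate}
\end{definition}

From now on, we fix an inaccessible $\kappa$, a suitable iteration with final stage $\PPP=\PPP_\kappa$, and a filter $G$ that is $\PPP$-generic over $\VV$. The word \emph{inaccessible} and the levels $\VV_\alpha$ always refer to the ground model. As in \cite{HLN} and \cite{Weiss}, conditions are defined only on their support, so $\PPP_\alpha\subseteq\PPP$ and $G_\alpha=G\cap\PPP_\alpha$. We write $e[G]=\Set{y}{\exists s\in G~\langle s,y\rangle\in e}$. The following facts are standard consequences of (A), for every inaccessible $\nu\leq\kappa$.
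\begin{enumerate}
\item[(F1)] $\PPP_\nu=\PPP\cap\VV_\nu$. If $p\in\PPP$, then every extension of $p\res\nu$ in $\PPP_\nu$ is compatible with $p$.
\item[(F2)] $\nu$ is regular in $\VV[G_\nu]$. Every club subset of $\kappa$ in $\VV[G]$ contains a club from $\VV$.
\item[(F3)] If $B\in\VV$, then every subset of $B$ in $\VV[G_\nu]$ has the form $e[G]$ with $e\in\VV$ and $e\subseteq\PPP_\nu\times B$. If $B$ is an ordinal below $\nu$, then nice names and the chain condition give such an $e$ in $\VV_\nu$.
\end{enumerate}

Given a regular $\theta>\kappa$, we call $X\in\VV$ \emph{$\theta$-liftable} if, in $\VV$, it is an elementary submodel of $\HH{\theta}$ of size less than $\kappa$, it contains $\kappa$ and $\PPP$, and $X\cap\kappa$ is an inaccessible cardinal. Recall that $\HH{\theta}^{\VV[G]}=\HH{\theta}^\VV[G]$, so every element of this set has a name in $\HH{\theta}^\VV$.

\begin{lemma}\label{lem:lift}
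Let $X$ be $\theta$-liftable, with transitive collapse $\map{\pi}{X}{\bar X}$ and $\nu=X\cap\kappa$. Then $\VV_\nu\subseteq X$ is fixed pointwise by $\pi$, and $\pi(\PPP)=\PPP_\nu$. Set $M=\bar X[G_\nu]$ and $N=\HH{\theta}^{\VV[G_\nu]}$. In $\VV[G]$, the map $\pi^{-1}$ extends to some $\map{j}{M}{\HH{\theta}}$ with the following properties.
\begin{enumerate}
\item $(j,N)$ is an AP pair for $\kappa$ with $\crit{j}=\nu$. The set $\ran{j}$ has the same ordinals as $X$, and it contains $\dot x^G$ for every $\PPP$-name $\dot x\in X$.
\item Every set of ordinals $b\subseteq X$ satisfies
\[
b\in\ran{j}~\Longrightarrow~ j^{-1}[b]\in M~\Longrightarrow~ j^{-1}[b]\in N~\Longleftrightarrow~ b\in\VV[G_\nu].
\]
The first implication reverses if $b$ is a countable set of $\VV[G_\nu]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $X\cap\VV_\kappa$ have rank below $\nu$. For $\alpha<\nu$, the set $\VV_\alpha\in X$ has size less than $\kappa$, so it is a subset of $X$. Thus $X\cap\VV_\kappa=\VV_\nu$, and the claims about $\pi$ follow from (F1).

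(i) Since $G_\nu$ is generic over $\bar X$ and $\pi^{-1}[G_\nu]=G_\nu\subseteq G$, Silver's lifting criterion \cite[Proposition 9.1]{Cummings} shows that $j(\pi(\dot x)^{G_\nu})=\dot x^G$ defines an elementary extension of $\pi^{-1}$. The models $M$ and $\bar X$ have the same ordinals, and $M\in N$. The pair $(N,\HH{\theta}^{\VV[G]})$ inherits the approximation property from (B), because $N$ contains all subsets of its elements that lie in $\VV[G_\nu]$, and the two models agree about countability.

(ii) If $b=j(y)$, then $j^{-1}[b]=y\in M\subseteq N$. The equivalence holds because $j^{-1}[b]=\pi[b]\subseteq\kappa$ and $\pi\in\VV$. If $b$ is countable in $\VV[G_\nu]$, then its order type is less than $\nu$ by (F2). If also $y=j^{-1}[b]\in M$, then $j$ fixes the domain of the increasing enumeration of $y$ and all its elements, so $j(y)=j[y]=b$.
\end{proof}

We refer to $(\map{j}{M}{\HH{\theta}},N)$ as the \emph{lift} of $X$.

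\section{Lists with Ground Model Entries}\label{sec:entries}

The two lemmas of this section apply the large cardinal properties of $\kappa$ to sequences in $\VV[G]$. The entries of these sequences belong to $\VV$, but the sequences themselves need not.

\begin{lemma}\label{lem:entriessubtle}
Let $\kappa$ be subtle in $\VV$. In $\VV[G]$, let $C\subseteq\kappa$ be a club and let $\seq{e_\alpha}{\alpha\in C}$ satisfy $e_\alpha\in\VV$ and $e_\alpha\subseteq\VV_\alpha$. Then there are inaccessible $\mu<\nu$ in $C$ with $e_\mu\subseteq e_\nu$.
\end{lemma}

\begin{proof}
By (F2), we may assume that $C\in\VV$. Suppose that $q$ forces $\dot e$ to be a counterexample, and work in $\VV$. For $\alpha\in C$, choose $p_\alpha\leq q$ and $t_\alpha\subseteq\VV_\alpha$ with $p_\alpha\Vdash\dot e_\alpha=\check t_\alpha$. Fix a bijection $\map{h}{\VV_\kappa}{\kappa}$. Let $C_*$ be the club of all uncountable strong limit cardinals $\beta\in C$ such that $h[\VV_\beta]=\beta$ and $p_\alpha\in\VV_\beta$ for all $\alpha\in C\cap\beta$. For $\alpha\in C_*$, define $s_\alpha\in\VV_\alpha$ and $u_\alpha\subseteq\VV_\alpha$ as follows.
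\begin{itemize}
\item If $\alpha$ is inaccessible, then $s_\alpha=\langle0,p_\alpha\res\alpha\rangle$ and $u_\alpha=t_\alpha$.
\item If $\alpha$ is singular, then $s_\alpha=\langle1,\cof{\alpha}\rangle$, and $u_\alpha$ is a cofinal subset of $\alpha$ of order type $\cof{\alpha}$.
\end{itemize}
Applying subtlety to the sets $h[\{s_\alpha\}\cup(\{2\}\times u_\alpha)]\subseteq\alpha$, we get $\mu<\nu$ in $C_*$ with $s_\mu=s_\nu$ and $u_\mu=u_\nu\cap\VV_\mu$. If $\mu$ and $\nu$ were singular, then $u_\mu$ would be a proper initial segment of $u_\nu$ of the same order type. So both are inaccessible, and $t_\mu\subseteq t_\nu$. Moreover, $p_\mu\in\PPP_\nu$ and $p_\mu\leq p_\mu\res\mu=p_\nu\res\nu$. By (F1), the conditions $p_\mu$ and $p_\nu$ have a common extension. It lies below $q$ and forces $\dot e_\mu\subseteq\dot e_\nu$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:entriesineffable}
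Let $\kappa$ be $\lambda$-ineffable in $\VV$, let $\theta>\lambda$ be regular, and let $z\in\HH{\theta}^\VV$. In $\VV[G]$, let $\seq{e_a}{a\in\Pw{\kappa}{\lambda}^\VV}$ satisfy $e_a\in\VV$ and $e_a\subseteq\PPP\times\lambda$. Then there are a $\theta$-liftable $X$ with $z,\lambda\in X$ and a set $E\in X$ with $E\cap X=e_{X\cap\lambda}\cap X$.
\end{lemma}

\begin{proof}
Suppose that $q$ forces $\dot e$ to be a counterexample, and work in $\VV$. For $a\in\Pw{\kappa}{\lambda}$, choose $p_a\leq q$ and $t_a\subseteq\PPP\times\lambda$ with $p_a\Vdash\dot e_a=\check t_a$. Fix an injection $\map{h}{\PPP\times\lambda}{\lambda}$. If $a\cap\kappa$ is a singular cardinal, let $d_a$ be a cofinal subset of $a\cap\kappa$ of smaller order type. Otherwise, let $d_a=h[t_a]\cap a$.

Let $D$ be an ineffable branch of this list. By stationarity, there is $X\prec\HH{\theta}$ of size less than $\kappa$ with $z,\kappa,\lambda,\PPP,h,D\in X$ such that $\nu=X\cap\kappa$ is an ordinal and $a=X\cap\lambda$ satisfies $d_a=D\cap a$. By elementarity, $\nu$ is an uncountable strong limit cardinal. If it were singular, then the transitive collapse of $X$ would send $D$ to $d_a$ and $\kappa$ to $\nu$, and $X$ would think that $\kappa$ is singular. Hence $X$ is $\theta$-liftable and $h[t_a]\cap a=D\cap a$. As $h$ maps $X\cap(\PPP\times\lambda)$ into $a$, the set $E=h^{-1}[D]\in X$ satisfies $E\cap X=t_a\cap X$. Thus $p_a\leq q$ forces that $X$ and $E$ are as required, a contradiction.
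\end{proof}

\section{The Consistency of the Internal Principles}\label{sec:consistency}

In this section and the next, we work in $\VV[G]$. By (F3), the above lemmas extend to lists whose entries lie in the appropriate intermediate models. We start with subtlety.

\begin{lemma}\label{lem:subtle}
Let $\kappa$ be subtle in $\VV$. Let $\vec d$ be a $\kappa$-list and let $C\subseteq\kappa$ be a club with $d_\nu\in\VV[G_\nu]$ for all inaccessible $\nu\in C$. Then there are inaccessible $\mu<\nu$ in $C$ with $d_\mu=d_\nu\cap\mu$.
\end{lemma}

\begin{proof}
For inaccessible $\nu\in C$, use (F3) to write the characteristic function of $d_\nu$ on $\nu$ as $e_\nu[G]$, where $e_\nu\in\VV$ and $e_\nu\subseteq\PPP_\nu\times(\nu\times2)\subseteq\VV_\nu$. Set $e_\alpha=\emptyset$ for all other $\alpha\in C$. Lemma \ref{lem:entriessubtle} gives inaccessible $\mu<\nu$ in $C$ with $e_\mu\subseteq e_\nu$. Then $e_\mu[G]\subseteq e_\nu[G]$, which says that $d_\mu=d_\nu\cap\mu$.
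\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Fix a regular $\theta>\kappa$, a set $x\in\HH{\theta}$, a club $C\subseteq\kappa$ and a $\kappa$-list $\vec d$. Take a continuous increasing chain $\seq{X_\alpha}{\alpha<\kappa}\in\VV$ of elementary submodels of $\HH{\theta}^\VV$ of size less than $\kappa$, such that $\alpha\subseteq X_\alpha$ and $X_0$ contains $\kappa$, $\PPP$ and a name for $\langle x,C,\vec d\rangle$. Then $C_*=\Set{\alpha\in C}{X_\alpha\cap\kappa=\alpha}$ is a club. By Lemma \ref{lem:subtle}, there is an inaccessible $\nu\in C_*$ such that either $d_\nu\notin\VV[G_\nu]$, or $d_\mu=d_\nu\cap\mu$ for some $\mu\in C\cap\nu$.

The lift of $X_\nu$ is an AP pair with $x,C,\vec d\in\ran{j}$, and it satisfies (S2) by the choice of $\nu$. Every $y\in\Pw{\omega_1}{\nu}^N$ is bounded in $\nu$ by (F2), so by (F3) it equals $e[G_\nu]$ for some $e\in\VV_\nu$. Since $\VV_\nu\cup\{G_\nu\}\subseteq M$, this proves (S1).
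\end{proof}

We turn to $\lambda$-ineffability. Let $A$ be the set of all $a\in\Pw{\kappa}{\lambda}^\VV$ for which $a\cap\kappa$ is an inaccessible cardinal, and write $W_a=\VV[G_{a\cap\kappa}]$ for $a\in A$.

\begin{lemma}\label{lem:ineffable}
Let $\kappa$ be $\lambda$-ineffable in $\VV$. Let $\theta>\lambda$ be regular, let $x\in\HH{\theta}$, and let $\vec c$ be an $A$-list. Then there is a $\theta$-liftable $X$ with $\lambda\in X$ such that its lift and the set $a=X\cap\lambda\in A$ satisfy $x\in\ran{j}$ and
\[
c_a\in W_a~\Longrightarrow~ j^{-1}[c_a]\in M.
\]
\end{lemma}

\begin{proof}
If $a\in A$ and $c_a\in W_a$, use (F3) to write $c_a=e_a[G]$, where $e_a\in\VV$ and $e_a\subseteq\PPP_{a\cap\kappa}\times a$. Set $e_a=\emptyset$ for all other $a\in\Pw{\kappa}{\lambda}^\VV$. Let $X$ and $E$ be given by Lemma \ref{lem:entriesineffable}, with $z$ a name for $x$. Let $\pi$ and $\nu$ be as in Lemma \ref{lem:lift}, and suppose that $a=X\cap\lambda$ satisfies $c_a\in W_a$. Then $e_a\subseteq\PPP_\nu\times a\subseteq X$, so $e_a=E\cap X$ and $\pi(E)=\Set{\langle s,\pi(\beta)\rangle}{\langle s,\beta\rangle\in e_a}$. Hence $j^{-1}[c_a]=\pi(E)[G_\nu]\in M$.
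\end{proof}

This lemma already gives (I2). We obtain (I1) from the same application, by listing counterexamples to it.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
As $\PPP$ has the $\kappa$-chain condition and size at most $\kappa$, and $\lambda^{<\kappa}=\lambda$ holds in $\VV$, counting nice names yields a surjection $\map{f}{\lambda}{\Pw{\omega_1}{\lambda}}$. Fix a regular $\theta>2^\lambda$, a set $x\in\HH{\theta}$ and a $\Pw{\kappa}{\lambda}$-list $\vec d$. Call $a\in A$ \emph{exceptional} if $\Pw{\omega_1}{a}^{W_a}\nsubseteq f[a]$, and in this case pick $c_a\in\Pw{\omega_1}{a}^{W_a}\setminus f[a]$. Set $c_a=d_a$ for all other $a\in A$.

Apply Lemma \ref{lem:ineffable} to $\vec c$ and $\langle x,\vec d,f\rangle$. This gives $X$, its lift, and $a=X\cap\lambda$. The preimage $\delta$ of $\lambda$ under $j$ satisfies $\delta<\kappa$ and $j[\delta]=a$. By elementarity,
\[
f[a]=\ran{j}\cap\Pw{\omega_1}{\lambda}.
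\]
If $a$ were exceptional, then $j^{-1}[c_a]\in M$, so Lemma \ref{lem:lift}(ii) would give $c_a\in\ran{j}$ and hence $c_a\in f[a]$. Therefore $a$ is not exceptional, and $c_a=d_a$.

If $j^{-1}[d_a]\in N$, then $d_a\in W_a$ by Lemma \ref{lem:lift}(ii), and so $j^{-1}[d_a]\in M$. This is (I2). If $y\in\Pw{\omega_1}{\delta}^N$, then $j[y]\in\Pw{\omega_1}{a}^{W_a}\subseteq f[a]\subseteq\ran{j}$, and so $y\in M$ by Lemma \ref{lem:lift}(ii). This is (I1).
\end{proof}

\section{On the Tree Properties of Wei\ss}\label{sec:trees}

We now derive Theorem \ref{thm:trees} from Lemmas \ref{lem:subtle} and \ref{lem:ineffable}. The principles in question are defined as follows.

\begin{definition}[\cite{WeissThesis}, \cite{Weiss}]
\leavevmode
\begin{enumerate}
\item A $\kappa$-list $\vec d$ is \emph{slender} if there is a club of $\gamma<\kappa$ such that each $\alpha<\gamma$ admits $\beta<\gamma$ with $d_\gamma\cap\alpha=d_\beta\cap\alpha$. The principle $\SSP(\kappa)$ says that every slender $\kappa$-list $\vec d$ and every club $C\subseteq\kappa$ admit $\mu<\nu$ in $C$ with $d_\mu=d_\nu\cap\mu$.
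\item A $\Pw{\kappa}{\lambda}$-list $\vec d$ is \emph{slender} if, for all sufficiently large $\vartheta$, there is a club of $Z\in\Pw{\kappa}{\HH{\vartheta}}$ such that $b\cap d_{Z\cap\lambda}\in Z$ whenever $b\in Z\cap\Pw{\omega_1}{\lambda}$. The principle $\ISP(\kappa,\lambda)$ says that every slender $\Pw{\kappa}{\lambda}$-list has an ineffable branch.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:trees}(i)]
Let $\vec d$ be a slender $\kappa$-list and let $C\subseteq\kappa$ be a club. By (F3), each $d_\beta$ equals $e_\beta[G]$ for some $e_\beta\in\VV_\kappa$. Shrink $C$ so that it witnesses slenderness and $e_\beta\in\VV_\gamma$ whenever $\beta<\gamma\in C$. Let $\nu\in C$ be inaccessible. Then $d_\beta=e_\beta[G_\nu]\in\VV[G_\nu]$ for all $\beta<\nu$, so by slenderness $d_\nu\cap\alpha\in\VV[G_\nu]$ for all $\alpha<\nu$. Countable subsets of $\nu$ in $\VV[G_\nu]$ are bounded, and hence (B) gives $d_\nu\in\VV[G_\nu]$. Now apply Lemma \ref{lem:subtle}.
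\end{proof}

For the second part, we list witnesses to the failure of approximation. We will use the following standard fact: if $Y\prec\HH{\theta}$ has size less than $\kappa$ and $Y\cap\kappa\in\kappa$, then
\begin{equation}\label{eq:club}
Y\cap B\in\mathcal C\quad\text{whenever $\mathcal C\in Y$ is a club in $\Pw{\kappa}{B}$.}
\end{equation}
Indeed, $\mathcal C\cap Y$ is a directed family of size less than $\kappa$ with union $Y\cap B$, and clubs are closed under such unions.

\begin{proof}[Proof of Theorem \ref{thm:trees}(ii)]
Let $\vec d$ be a slender $\Pw{\kappa}{\lambda}$-list, as witnessed by a club $\mathcal C$ in $\Pw{\kappa}{\HH{\vartheta}}$ with $\vartheta>\lambda$. Fix a regular $\theta>2^{|\HH{\vartheta}|}$. For $a\in A$ with $d_a\notin W_a$, use (B) to pick $c_a\in\Pw{\omega_1}{a}^{W_a}$ with $c_a\cap d_a\notin W_a$. Set $c_a=d_a$ for all other $a\in A$. In both cases, $c_a\in W_a$. Lemma \ref{lem:ineffable} therefore gives $X$, its lift, and $a=X\cap\lambda$, such that $j^{-1}[c_a]\in M$ and $Y=\ran{j}$ contains $\vec d$ and $\mathcal C$. Note that $Y\cap\lambda=a$, and that $Y\cap\HH{\vartheta}\in\mathcal C$ by \eqref{eq:club}.

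Suppose that $d_a\notin W_a$. Then $c_a$ is countable in $W_a$, so $c_a\in Y$ by Lemma \ref{lem:lift}(ii). Slenderness gives $c_a\cap d_a\in Y$, and then Lemma \ref{lem:lift}(ii) gives $c_a\cap d_a\in W_a$. This contradicts the choice of $c_a$.

Hence $c_a=d_a$, and $D=j(j^{-1}[d_a])\in Y$ is a subset of $\lambda$ with $D\cap a=d_a$. If $D$ were not an ineffable branch of $\vec d$, then $Y$ would contain a club of sets $a'\in\Pw{\kappa}{\lambda}$ with $D\cap a'\neq d_{a'}$. By \eqref{eq:club}, the set $a$ would belong to this club, a contradiction.
\end{proof}

\section{Open Questions}\label{sec:questions}

The proof of Theorem \ref{thm:main}(ii) uses the hypothesis $\lambda=\lambda^{<\kappa}$ only to see that $\lambda^{\aleph_0}=\lambda$ holds in $\VV[G]$, and Theorem \ref{thm:trees}(ii) needs no such hypothesis. We do not know whether it can be dropped altogether.

\begin{question}
Let $\kappa$ be $\lambda$-ineffable, where $\cof{\lambda}=\omega$. Does every suitable iteration of length $\kappa$ force that $\kappa$ is internally AP $\lambda$-ineffable?
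\end{question}

\begin{thebibliography}{99}

\bibitem{Abe}
Y.~Abe, \emph{Notes on subtlety and ineffability in $P_\kappa\lambda$}, Arch. Math. Logic \textbf{44} (2005), 619--631.

\bibitem{Baumgartner}
J.~E. Baumgartner, \emph{Ineffability properties of cardinals I}, Infinite and finite sets (Keszthely, 1973), Colloq. Math. Soc. J\'anos Bolyai, vol.~10, North-Holland, 1975, 109--130.

\bibitem{Cummings}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{HLN}
P.~Holy, P.~L\"ucke and A.~Njegomir, \emph{Small embedding characterizations for large cardinals}, arXiv:1708.06103 (August 2017). A revised version appeared in Ann. Pure Appl. Logic \textbf{170} (2019), 251--271. Our numbering refers to the 2017 preprint.

\bibitem{HLN2}
P.~Holy, P.~L\"ucke and A.~Njegomir, \emph{Characterizing large cardinals through Neeman's pure side condition forcing}, arXiv:1810.13209.

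\bibitem{Jakob}
H.~Jakob, \emph{Slender trees and the approximation property}, arXiv:2401.13446.

\bibitem{Mitchell}
W.~Mitchell, \emph{Aronszajn trees and the independence of the transfer property}, Ann. Math. Logic \textbf{5} (1972/73), 21--46.

\bibitem{WeissThesis}
C.~Wei\ss, \emph{Subtle and ineffable tree properties}, Ph.D. thesis, Ludwig-Maximilians-Universit\"at M\"unchen, 2010.

\bibitem{Weiss}
C.~Wei\ss, \emph{The combinatorial essence of supercompactness}, Ann. Pure Appl. Logic \textbf{163} (2012), 1710--1717.

\end{thebibliography}

\end{document}
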